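# Projected Brownian Sheets, Strong Solutions, and the Dean–Kawasaki Equation with Singular Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the slope of the convex minorant of a Brownian sheet solves the Dean–Kawasaki equation with singular drift and space-time white noise on the circle. This yields:

1. strong solutions from every probability measure, nonexpansive for the Wasserstein distance and continuous in the noise;
2. a rigidity theorem, which singles out both this solution and the singular drift when the drift is not prescribed;
3. an explicit transition density, with two-sided Gaussian bounds and a pointwise Varadhan formula;
4. bounded-to-Lipschitz smoothing at the optimal rate, an exponentially ergodic variant, and weak well-posedness under bounded measurable interactions.

The solutions are functions of a Markov process on a larger space. They are not claimed to be Markov themselves.

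## Preface

One would like a Brownian motion on Wasserstein space to start anywhere, to be a function of a given white noise, to depend continuously on its starting point, and to regularize. The known solutions of Dean–Kawasaki equations with white noise are not known to do all of this.

In dimension one we obtain these properties by letting the quantile function move freely and projecting it onto the monotone functions only when it is observed. The Itô correction of this projection is exactly the singular drift.

## 1. Introduction

### 1.1. The Dean–Kawasaki equation in dimension one

Let $\mathscr P$ be the space of probability measures on $\mathbb T=\mathbb R/\mathbb Z$, with the Wasserstein distance $W_2$. We write $x\in\mu$ if $x$ is an atom of $\mu$, and $N(\mu)$ for the cardinality of $\operatorname{supp}\mu$. We study
$$d\mu_t=\partial_x(\sqrt{\mu_t}\,\xi)+\frac12\sum_{x\in\mu_t}\delta_x''\,dt, \tag{DK}$$
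where $\xi$ is space-time white noise.

Some correction term is needed. Without drift there are no solutions [6], and with drift $\alpha\Delta\mu_t$ the only solutions are empirical measures of finitely many particles [12].

In dimension $d\ge2$, Dello Schiavo [5] solves the analogue of (DK) by independent massive particles. These solutions start from atomic measures. Generically they are not ergodic, do not regularize, and satisfy only one half of Varadhan's formula. In dimension one particles collide, and that theory does not apply.

The known one-dimensional solutions include the modified massive Arratia flow [11, 13] and the coalescing-fragmentating dynamics [14] of Konarovskyi and von Renesse. Both satisfy Varadhan formulas for suitable sets. They are weak solutions, obtained by compactness or from Dirichlet forms. To our knowledge, no solution from diffuse data was known to be strong or to depend continuously on the datum.

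Well-posed models have been obtained by mollifying or colouring the noise [16, 3, 4]. Delarue and Hammersley [3] also observe that no canonical choice of the correction had been found.

#### 1.1.1. Quantile functions

Let $H=L^2(\mathbb T)$, with norm $\|\cdot\|$, and let $\iota(u)=u$. Set
$$\mathcal K=\{X:\mathbb R\to\mathbb R\ \text{nondecreasing, right-continuous},\ X(u+1)=X(u)+1\}\subset\iota+H .$$
Let $\mu^X$ be the image of Lebesgue measure on $[0,1)$ under $X$ mod $1$. Every element of $\mathscr P$ has the form $\mu^Y$, and its other quantile functions are the shifts $Y_\theta=Y(\cdot+\theta)$, $\theta\in\mathbb R$. By [7],
$$W_2(\mu^X,\mu^Y)=\min_{\theta}\|X-Y_\theta\|. \tag{1.1}$$

Let $W$ be a cylindrical Wiener process on $H$.

**Definition 1.1.** A *solution of* (DK) is a continuous adapted $\mathcal K$-valued process $X$ such that $\mu_t=\mu^{X_t}$ satisfies $\mathbb E\int_0^tN(\mu_s)\,ds<\infty$ and, for all $f\in C^\infty(\mathbb T)$,
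$$\mu_tf=\mu_0f+\int_0^t\langle f'(X_s),dW_s\rangle+\frac12\int_0^t\sum_{x\in\mu_s}f''(x)\,ds. \tag{1.2}$$
It is *strong* if it is adapted to the completed filtration of $W$.

The martingale in (1.2) has quadratic variation $\int_0^t\mu_s(f'^2)\,ds$. Thus $\mu$ solves the usual martingale problem for (DK), as in [14].

### 1.2. Projected systems

Let $\mathcal E$ be the Banach space of periodic distributions $\zeta=\bar\zeta+p'$, with $\bar\zeta\in\mathbb R$ and $p\in C(\mathbb T)$, normed by $\|\zeta\|_*=|\bar\zeta|+\operatorname{osc}p$. It contains $H$ densely. Since the Brownian sheet is continuous, $W$ has continuous paths in $\mathcal E$.

For $Z\in\mathcal Z:=\iota+\mathcal E$, define $\Pi Z\in\mathcal K$ as the right derivative of the greatest convex minorant on $\mathbb R$ of a primitive of $Z$. For $\lambda\ge0$ and $X_0\in\mathcal K$, consider
$$Z_t=X_0-\lambda\int_0^t(Z_s-\Pi Z_s)\,ds+W_t,\qquad X_t=\Pi Z_t. \tag{1.3}$$
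We call $X$ the *projected system*. For $\lambda=0$ it is simply $X_t=\Pi(X_0+W_t)$. The difference $Z-X$ records how strongly each atom has been compressed, and $\lambda$ is the rate at which this is forgotten.

#### 1.2.1. Main results I: strong solutions

**Theorem 1.2** (see §3.1). *For every $\lambda\ge0$, every $X_0\in\mathcal K$ and every continuous noise path in $\mathcal E$ starting at $0$, equation (1.3) has a unique solution. Moreover:*

*(i) $X$ is a strong solution of* (DK)*, and $\mathbb EN(\mu_t)\le C_{\lambda,T}\,t^{-1/3}$ for $t\le T$. The law of $\mu$ depends on $X_0$ only through $\mu_0$.*

*(ii) Two systems with the same noise satisfy $\|X_t-\tilde X_t\|\le\|X_0-\tilde X_0\|$. Hence any two initial measures can be coupled so that $W_2(\mu_t,\tilde\mu_t)\le W_2(\mu_0,\tilde\mu_0)$ for all $t$.*

*(iii) The map from noise to solution is continuous from $C([0,T];\mathcal E)$ to $C([0,T];\mathcal K)$. If $W$ is replaced by $w\in C^1([0,T];H)$, then $\frac d{dt}\mu_tf=\langle f'(X_t),\dot w_t\rangle$.*

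By (iii), smooth noises give solutions of the equation with no drift, and these converge to a solution of (DK) when the smoothing is removed. In this sense the singular drift is an Itô–Stratonovich correction.

#### 1.2.2. Main results II: rigidity

The martingale problem for (DK) has many solutions [14]. We prove uniqueness among solutions of Doss–Sussmann type, that is, regular functions of the free motion $X_0+W_t$. The drift need not be specified, and atomicity need not be assumed.

**Theorem 1.3** (see §3.2). *Let $\Psi:\mathcal Z\to\mathcal K$ be continuous and equal to the identity on $\mathcal K$. Assume that $\|\Psi(Z+h)-\Psi Z\|\le L\|h\|$ for some $L$ and all $Z\in\mathcal Z$, $h\in H$. For some $X_0\in\mathcal K$, put $X_t=\Psi(X_0+W_t)$ and $\mu_t=\mu^{X_t}$. Suppose that, for each $f\in C^\infty(\mathbb T)$, the process*
$$A^f_t=\mu_tf-\mu_0f-\int_0^t\langle f'(X_s),dW_s\rangle$$
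*has integrable total variation on bounded intervals. Then $\Psi=\Pi$. In particular, $\mu_t$ is a.s. finitely supported for each $t>0$, and $A^f$ is the singular drift in (1.2).*

#### 1.2.3. Main difficulties and earlier ideas

For deterministic sticky particles, projection onto monotone functions goes back to Natile and Savaré [18]. Perrin and Westdickenberg [19] use it together with a memory variable. Meyer and Woodroofe [17] showed that the divergence of isotonic regression is its number of distinct values, and a weighted version of this fact produces the singular drift.

The difficulty is the limit of infinitely many particles. The drift gives every atom the same weight, however light it is, so it is discontinuous for $W_2$. We control light atoms by an exact formula for the law of the finite system. Its ingredients are the excursion decomposition of convex minorants, due to Groeneboom [10], and a computation of intrinsic volumes of the kind made by Gao and Vitale [9].

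### 1.3. Main results III: Brownian behaviour

Write $P_t^\mu$ for the law at time $t$ of the projected system started at $\mu$. Let $\mathcal Q$ be the sum over $k\ge1$ of the images of
$$\frac1{k!}(m_1\cdots m_k)^{-1/2}\,dm_1\cdots dm_{k-1}\,dx\qquad\Big(m_i>0,\ \sum_i m_i=1,\ x\in\mathbb T^k\Big)$$
under $(m,x)\mapsto\sum_im_i\delta_{x_i}$. This measure has full support, and $\mathcal Q(N=k)=\pi^{k/2}/(k!\,\Gamma(k/2))$.

**Theorem 1.4** (see §4.1). *Let $\lambda=0$ and $\mu=\mu^X$. Then $P_t^\mu$ has a density with respect to $\mathcal Q$. At $\nu=\mu^Y$ with $N(\nu)=k$, it equals*
$$p_t(\mu,\nu)=(2\pi t)^{-k/2}\int_{\mathbb R}e^{-\|X-Y_\theta\|^2/2t}\;\mathbb E\exp\Big(-\frac1{\sqrt t}\int_{\mathbb T}e_\theta\,dX\Big)\,d\theta. \tag{1.4}$$
*Here $e_\theta$ is periodic and consists of independent Brownian excursions over the $k$ intervals of constancy of $Y_\theta$. For a universal $C$ and all $t\le1$,*
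$$e^{-C/\sqrt t}\ \le\ (2\pi t)^{k/2}\,e^{W_2(\mu,\nu)^2/2t}\,p_t(\mu,\nu)\ \le\ C. \tag{1.5}$$
*Hence $2t\log p_t(\mu,\nu)\to-W_2(\mu,\nu)^2$ as $t\downarrow0$, for every $\mu$ and every finitely supported $\nu$. Moreover, for every Borel set $A$ with $\mathcal Q(A)>0$,*
$$\lim_{t\downarrow0}2t\log P_t^\mu(A)=-\,\mathcal Q\text{-}\operatorname*{ess\,inf}_{\nu\in A}W_2(\mu,\nu)^2. \tag{1.6}$$

**Theorem 1.5** (see §4.2).

*(i) For $\lambda\ge0$, we have $\operatorname{Ent}(P^\mu_t\,|\,P^\nu_t)\le W_2(\mu,\nu)^2/2t$. Thus, for bounded Borel $F$, the function $\mu\mapsto P_t^\mu F$ is $\|F\|_\infty t^{-1/2}$-Lipschitz. The order $t^{-1/2}$ is optimal.*

*(ii) For $\lambda>0$, let $\mathcal Q_\lambda$ be the probability measure proportional to $(\lambda/\pi)^{N/2}\mathcal Q$. There are $c,C>0$, depending only on $\lambda$, such that for all $\mu$ and all Lipschitz $F$,*
$$|P^\mu_tF-\mathcal Q_\lambda F|\le Ce^{-ct}\operatorname{Lip}(F).$$

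Conditionally on $N=k$, a measure with law $\mathcal Q_\lambda$ has Dirichlet$(\frac12,\dots,\frac12)$ masses at independent uniform positions. It is therefore of the product type considered in [5].

### 1.4. Main results IV: measurable interactions

For a bounded Borel function $b:\mathbb T\times\mathscr P\to\mathbb R$, consider
$$dZ_t=\big[b(X_t,\mu_t)-\lambda(Z_t-X_t)\big]dt+dW_t,\qquad Z_0=X_0,\quad X_t=\Pi Z_t,\quad\mu_t=\mu^{X_t}. \tag{1.7}$$

**Theorem 1.6** (see §5). *Equation (1.7) has a weak solution, unique in law. The process $\mu$ solves* (DK) *with the additional drift $-\partial_x(\mu_t\,b(\cdot,\mu_t))$. Its law $P_t^{b,\mu}$ at time $t$ depends only on the initial measure $\mu$, and*
$$\sup_A|P_t^{b,\mu}(A)-P_t^{b,\nu}(A)|\le\frac{W_2(\mu,\nu)}{2\sqrt t}+\sqrt{2\|b\|_\infty W_2(\mu,\nu)}.$$
*For $\lambda=0$, (1.6) also holds for $P_t^{b,\mu}$.*

### 1.5. Outlook

Our results have three limits. The Markov process is $Z$, and we do not claim that the laws $P_t^\mu$ form a semigroup on $\mathscr P$. Uniqueness holds for (1.3), for (1.7) and within the class of Theorem 1.3, but not for the bare martingale problem. Finally, atoms of a projected system may split, so we do not settle uniqueness for the modified massive Arratia flow from diffuse data.

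## 2. Projected systems: particle representation

### 2.1. The projection

For $\zeta=\bar\zeta+p'\in\mathcal E$ and periodic $h$ of bounded variation, set $\langle\zeta,h\rangle=\bar\zeta\,\bar h-\int_{\mathbb T}p\,dh$. This agrees with the scalar product when $\zeta\in H$. Put $\mathsf P\zeta=\zeta-\bar\zeta$ and $\omega(r)=\sqrt{r+r^2}$.

**Lemma 2.1.** *Let $X=\Pi Z$ and $\tilde X=\Pi\tilde Z$.*

*(i) $X$ is the only element of $\mathcal K$ such that $Z-X=\Theta'$ with $\Theta\in C(\mathbb T)$, $\Theta\ge0$, and $\Theta=0$ on $\operatorname{supp}dX$.*

*(ii) For $Y\in\mathcal K$ and $g\in C^1(\mathbb T)$,*
$$\langle Z-X,Y-X\rangle=-\int_{\mathbb T}\Theta\,dY\le0,\qquad\langle Z-X,g(X)\rangle=0.$$

*(iii) $\|X-\tilde X\|\le\omega(\|Z-\tilde Z\|_*)$. If $Z-\tilde Z\in H$, then also $\|X-\tilde X\|\le\|Z-\tilde Z\|$.*

*Proof.* Let $F$ be a primitive of $Z$ and $\Phi$ its convex minorant. The function $F(\cdot+1)-F$ is affine with slope $1$, so it equals $\Phi(\cdot+1)-\Phi$. Hence $X\in\mathcal K$ and $\Theta=F-\Phi$ is periodic. As $\Phi$ is affine on each component of $\{\Theta>0\}$, the function $\Theta$ has the properties in (i).

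These properties give (ii), because the measure $d(g\circ X)$ is carried by $\operatorname{supp}dX$. Adding the inequalities (ii) for $Z$ and $\tilde Z$ gives
$$\|X-\tilde X\|^2\le\langle Z-\tilde Z,X-\tilde X\rangle.$$
Taking $Z=\tilde Z$ proves the uniqueness in (i). The same inequality proves (iii), since $X-\tilde X$ has the same mean as $Z-\tilde Z$ and total variation at most $2$ over a period. ∎

In particular, $\Pi$ is the metric projection onto $\mathcal K$ on $\iota+H$. It commutes with shifts of $u$ and with adding constants.

For a noise path $w$, put $\Xi_t=w_t-\lambda\int_0^te^{-\lambda(t-s)}w_s\,ds$. Then $Z$ solves (1.3) with noise $w$ if and only if $U=Z-\Xi$ solves
$$\dot U=\lambda\big(\Pi(\Xi+U)-U\big),\qquad U_0=X_0. \tag{2.1}$$

**Lemma 2.2.** *Equation (2.1) has a unique solution, and it takes values in $\mathcal K$. For two continuous inputs $\Xi,\tilde\Xi$, put $\varepsilon_r=\omega(\|\Xi_r-\tilde\Xi_r\|_*)$. The corresponding projections satisfy*
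$$\|X_t-\tilde X_t\|\le\|U_s-\tilde U_s\|+\varepsilon_t+\lambda\int_s^t\varepsilon_r\,dr,\qquad s\le t. \tag{2.2}$$

*Proof.* Any solution satisfies $U_t=e^{-\lambda t}X_0+\lambda\int_0^te^{-\lambda(t-r)}X_r\,dr$, which lies in $\mathcal K$ by convexity. On $\iota+H$, the right-hand side of (2.1) is Lipschitz in $U$ and continuous in time. This gives existence and uniqueness.

By Lemma 2.1(iii), $\|X-\tilde X\|\le\|U-\tilde U\|+\varepsilon$. Therefore $\frac d{dt}\|U-\tilde U\|\le\lambda\varepsilon$, and (2.2) follows. ∎

### 2.2. Finite systems

Let $\mathsf E_n$ denote averaging over the intervals $[\frac{j-1}n,\frac jn)$, that is, linear interpolation of primitives. Then $\mathsf E_nZ\to Z$ uniformly on compact subsets of $\mathcal Z$. Put $H_n=\mathsf E_nH$, $\mathcal Z_n=\mathsf E_n\mathcal Z$ and $\mathcal K_n=\mathsf E_n\mathcal K$. The map $\Pi$ sends $\mathcal Z_n$ onto the polyhedron $\mathcal K_n$.

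A nonempty set $S\subset\frac1n\mathbb Z/\mathbb Z$ with $k$ points cuts $\mathbb T$ into blocks of lengths $m_1,\dots,m_k$. Let $\mathcal K_S\subset\mathcal K_n$ consist of the functions with jump set $S$. We parametrize it by their values $y_1<\dots<y_k<y_1+1$ on consecutive blocks. Let $H_S\subset H_n$ be the space of functions constant on the blocks.

By Lemma 2.1(i), the preimage of $\mathcal K_S$ in $\mathcal Z_n$ is the orthogonal sum
$$\mathcal K_S+C_S,\qquad C_S=\{\Theta'\in H_n:\ \Theta\ge0,\ \Theta|_S=0\}\subset H_S^\perp. \tag{2.3}$$

Let $e^n_S$ consist of independent Brownian bridges over the blocks, sampled on the grid, conditioned to be nonnegative there, and linearly interpolated. Let $\xi^n$ be a standard Gaussian vector in $H_n$.

**Proposition 2.3.** *For $X\in\mathcal K_n$ and $\sigma>0$, the law of $\Pi(X+\sqrt\sigma\,\xi^n)$ has, at $Y\in\mathcal K_S$, the following density with respect to $dy_1\cdots dy_k$:*
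$$n^{-k}\prod_{i=1}^k(2\pi\sigma m_i)^{-1/2}\cdot e^{-\|X-Y\|^2/2\sigma}\cdot\mathbb E\exp\Big(-\frac1{\sqrt\sigma}\int_{\mathbb T}e_S^n\,dX\Big). \tag{2.4}$$
*The image under $\Pi$ of $(2\pi\sigma)^{-n/2}e^{-\operatorname{dist}(z,\mathcal K_n)^2/2\sigma}dz$ has the same density without the last two factors.*

*Proof.* For $z=Y+\Theta'$ in (2.3), we have $\operatorname{dist}(z,\mathcal K_n)=\|\Theta'\|$. By Lemma 2.1(ii),
$$\|z-X\|^2=\|Y-X\|^2+\|\Theta'\|^2+2\int_{\mathbb T}\Theta\,dX.$$
The volume element of $\mathcal K_S$ is $\prod_i\sqrt{m_i}\,dy_i$.

Under the standard Gaussian measure on $H_S^\perp$, the primitive $\Theta$ consists of independent sampled bridges. Almost surely, exactly one cyclic shift of a bridge with $nm_i$ steps is nonnegative. Hence $C_S$ has Gaussian measure $\prod_i(nm_i)^{-1}$. Integrating over $C_S$ gives both claims. ∎

Let $\mathscr A_\delta$ be the set of finitely supported measures whose atoms have masses and mutual distances at least $\delta$. It is compact in $\mathscr P$, and the functions $N$ and $\Sigma_f(\mu):=\sum_{x\in\mu}f''(x)$ are continuous on it.

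**Lemma 2.4.** *Let $\eta=\mu^{\Pi(X+\sqrt\sigma\xi^n)}$. Uniformly in $n$ and $X\in\mathcal K_n$,*
$$\mathbb EN(\eta)^2\le C(1+\sigma^{-2/3}),\qquad\text{and}\qquad\mathbb P(\eta\notin\mathscr A_\delta)\to0\ \text{ as }\delta\downarrow0\text{ with }\sigma\text{ fixed}.$$

*Proof.* Set $a^n_k=n^{1-k}\sum_m\prod_im_i^{-1/2}$, where the sum is over $m\in(\frac1n\mathbb N)^k$ with $\sum_im_i=1$. One of the $m_i$ is at least $1/k$. In the other $k-1$ variables, compare each lattice point with the cube below it. This gives
$$a_k^n\le k^{3/2}\int_{m_1+\dots+m_{k-1}\le1}\ \prod_{i<k}m_i^{-1/2}\,dm=\frac{k^{3/2}\pi^{(k-1)/2}}{\Gamma(\frac{k+1}2)}\le\frac{C^k}{\sqrt{k!}}. \tag{2.5}$$
By the same comparison, the terms with some $m_i<\delta$ contribute $O_k(\sqrt\delta)$.

In (2.4), bound the last factor by $1$, and bound $\|X-Y\|$ from below by the absolute value of the mean of $X-Y$. Change variables to this mean and $k-1$ gaps $y_{i+1}-y_i$; the Jacobian is $1$. The mean contributes $\sqrt{2\pi\sigma}$, and the gaps range over a simplex of volume $1/(k-1)!$. Summing over $S$ amounts to $n/k$ times the sum over $m$. Hence
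$$\mathbb P(N(\eta)=k)\le(2\pi\sigma)^{-(k-1)/2}\,a_k^n/k!. \tag{2.6}$$

Since $\sum_j(r^j/j!)^{3/2}\le e^{3r/2}$, we get $\mathbb Ee^{N(\eta)}\le Ce^{C\sigma^{-1/3}}$. Markov's inequality now gives the moment bound.

For fixed $k$ and $\sigma$, configurations with a mass below $\delta$ contribute $O(\sqrt\delta)$ to (2.6), and those with a gap below $\delta$ contribute $O(\delta)$. The bounds (2.6) are summable in $k$, uniformly in $n$. This proves the second claim. ∎

## 3. Projected systems: SPDE theory

### 3.1. Itô's formula and strong solutions

We first treat the linear equation
$$dG=-\lambda\,\mathsf P(G-\iota)\,dt+dW,\qquad G_0=X_0. \tag{3.1}$$
Up to a random additive constant, $\mathsf E_nG_t$ has the law of $X^\circ+\sqrt{\sigma_t}\,\xi^n$. Here $\sigma_t=\int_0^te^{-2\lambda s}ds$ and $X^\circ=\mathsf E_n(e^{-\lambda t}X_0+(1-e^{-\lambda t})\iota)\in\mathcal K_n$. A constant only rotates the associated measure, so Lemma 2.4 applies.

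**Proposition 3.1.** *Let $X_t=\Pi G_t$ and $\mu_t=\mu^{X_t}$. Then $\mathbb EN(\mu_t)^2\le C(1+\sigma_t^{-2/3})$, and*
$$\mu_tf=\mu_0f+\int_0^t\big\langle f'(X_s),\,dW_s-\lambda\mathsf P(X_s-\iota)\,ds\big\rangle+\frac12\int_0^t\Sigma_f(\mu_s)\,ds. \tag{3.2}$$

*Proof.* *Finite systems.* Put $\psi(z)=\int_0^1f(\Pi z)\,du$. In the interior of the cell (2.3), the derivative of $\Pi$ is the orthogonal projection $\operatorname{pr}_{H_S}$. Since $f'(\Pi z)\in H_S$, we have there
$$\nabla\psi(z)=f'(\Pi z),\qquad\Delta\psi(z)=\operatorname{tr}\big(f''(\Pi z)\operatorname{pr}_{H_S}\big)=\sum_{i=1}^kf''(y_i). \tag{3.3}$$
Both $\psi$ and $z\mapsto f'(\Pi z)$ are Lipschitz, so $\psi\in C^{1,1}(\mathcal Z_n)$.

The process $G^n=\mathsf E_nG$ has a density at positive times. Hence Itô's formula applies to $\psi(G^n)$, by mollification. Let $X^n=\Pi G^n$ and $\mu^n=\mu^{X^n}$. By Lemma 2.1(ii), $G^n$ may be replaced by $X^n$ in the drift term. We obtain (3.2) for $X^n$, with $\mathsf E_n\iota$ in place of $\iota$.

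*The limit.* By Lemma 2.1(iii), $X^n\to X$ locally uniformly in time, almost surely. All terms except the last converge by bounded convergence and Itô's isometry.

Fix $s>0$. Since $\mathscr A_\delta$ is closed, the second bound of Lemma 2.4 passes to $\mu_s$. The functions $N$ and $\Sigma_f$ are uniformly continuous on $\mathscr A_\delta$. It follows that $N(\mu_s^n)\to N(\mu_s)$ and $\Sigma_f(\mu^n_s)\to\Sigma_f(\mu_s)$ in probability.

The moment bound of Lemma 2.4 passes to the limit by Fatou's lemma, and it upgrades these convergences to $L^1$. It also provides the majorant $C(1+\sigma_s^{-1/3})$, which is integrable at $s=0$. Hence the last term converges in $L^1$. ∎

*Proof of Theorem 1.2.* Existence, uniqueness, adaptedness, (ii) and the continuity in (iii) follow from Lemma 2.2 and (1.1). The law of $W$ is invariant under shifts of $u$, and $\Pi$ commutes with them. So the law of $\mu$ depends only on $\mu_0$.

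*The equation.* Since $Z-X$ has mean zero, (1.3) is equation (3.1) driven by
$$\widehat W=W+\int_0^\cdot B_s\,ds,\qquad B_s=\lambda\,\mathsf P(X_s-\iota). \tag{3.4}$$
The function $X_s-\iota$ has oscillation at most $1$, so $\|B_s\|\le\lambda$. By Girsanov's theorem, $\widehat W$ is a cylindrical Wiener process on $[0,T]$ under an equivalent measure. The density and its inverse have all moments.

Substituting (3.4) into (3.2) gives (1.2). The bound on $\mathbb EN(\mu_t)$ follows from Proposition 3.1 and the Cauchy–Schwarz inequality.

*Smooth noise.* Integrating the first identity of (3.3) along segments and letting $n\to\infty$ shows that $\psi$ is continuously differentiable on $\iota+H$, with gradient $f'(\Pi z)$. For $w\in C^1$, the path $Z$ is $C^1$ in $\iota+H$. The chain rule and Lemma 2.1(ii) give the last assertion of (iii). ∎

### 3.2. Rigidity

*Proof of Theorem 1.3.* Put $Z_t=X_0+W_t$ and let $n$ run through powers of $2$.

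*Step 1: the noise determines the gradient.* Fix $f$ and a unit vector $h\in H_n$. Set
$$\psi(Z)=\int_0^1f(\Psi Z)\,du,\qquad\beta=\langle h,W\rangle,\qquad\Delta_s=\beta_{s+\epsilon}-\beta_s.$$
Let $\varphi$ be a bounded smooth function, with bounded derivatives, of finitely many coordinates of $\mathsf E_{n'}Z$, for some $n'$. For $0<a<a'$ we compute in two ways the limit, as $\epsilon\downarrow0$, of
$$I_\epsilon=\frac1\epsilon\int_a^{a'}\mathbb E\big[\varphi(Z_s)\big(\psi(Z_{s+\epsilon})-\psi(Z_s)\big)\Delta_s\big]\,ds.$$

The function $\psi$ is bounded and $\|\Delta_s-\sin\Delta_s\|_{L^2}=O(\epsilon^{3/2})$. So $\Delta_s$ may be replaced by $\sin\Delta_s$. Decompose the increment of $\psi(Z)$ into those of $A^f$ and of the stochastic integral. The contribution of $A^f$ is at most
$$\|\varphi\|_\infty\,\mathbb E\Big[\operatorname{Var}_{[a,a'+1]}(A^f)\sup_{s\le a'}|\sin\Delta_s|\Big],$$
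which tends to $0$ by dominated convergence. In the remaining term, restore $\Delta_s$ and use Itô's isometry. This yields
$$I_\epsilon\to\int_a^{a'}\mathbb E\big[\varphi(Z_s)\langle f'(X_s),h\rangle\big]\,ds.$$

For the second computation, integrate by parts along $h$, first in the Gaussian increment and then in $W_s$. This is allowed because $\psi$ is Lipschitz along $h$. We get
$$I_\epsilon=\int_a^{a'}\mathbb E\big[\big(\varphi(Z_s)\beta_s/s-\partial_h\varphi(Z_s)\big)\psi(Z_{s+\epsilon})\big]\,ds.$$
By continuity of $\psi$, the limit is the same expression with $\epsilon=0$.

In both limits the integrands are continuous in $s$, so they agree at $s=1$. Undoing the last integration by parts and varying $\varphi$, we obtain
$$\partial_h\psi(Z_1)=\langle f'(X_1),h\rangle\quad\text{a.s.} \tag{3.5}$$

*Step 2: the Jacobian is a projection.* Let $\gamma$ be the law of $Z_1$. Apply Rademacher's theorem on the cosets of each $H_n$. For $\gamma$-a.e. $Z$, the map $\Psi$ is differentiable along every $H_n$. The derivative extends to an operator $J=J(Z)$ on $H$ of norm at most $L$.

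Let $X=\Psi Z$. Let $V\subset H$ be the space of functions that are constant on each interval of constancy of $X$, so that $V=\{g(X):g\in L^2(\mu^X)\}$. Let $T$ be the closure of $\{f'(X):f\in C^\infty(\mathbb T)\}$. Together with the constants, $T$ spans $V$, so it has codimension at most $1$ in $V$.

On an interval where $X$ is constant, $(\Psi(Z+rh)-X)/r$ is nondecreasing for $r>0$ and nonincreasing for $r<0$. Its limit is therefore constant there, and $J$ takes values in $V$. Applying (3.5) to countable dense families of $f$ and $h$ gives $\operatorname{pr}_TJ=\operatorname{pr}_T$. Hence
$$J=\operatorname{pr}_T+R,\qquad\operatorname{rank}R\le1,\quad\|R\|\le L.$$

Let $(h_j)$ be an orthonormal basis of $\mathsf PH_n$. Gaussian integration by parts gives
$$\mathbb E\sum_j\|\operatorname{pr}_Th_j\|^2\le L+\mathbb E\sum_j\langle Jh_j,h_j\rangle=L+\mathbb E\langle\mathsf P\mathsf E_nW_1,X_1-\iota\rangle\le L+\mathbb E\|W_1\|_*.$$
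The last step uses that $X_1-\iota$ has total variation at most $2$. Letting $n\to\infty$, we find that $\dim T<\infty$ almost surely. Then $\mu^X$ is finitely supported, so $T=V$ and $J=\operatorname{pr}_V$.

*Step 3: identification.* Fix $h\in H_n$. By the Cameron–Martin theorem and Fubini, for $\gamma$-a.e. $Z$ the operator $J_r=J(Z+rh)$ is an orthogonal projection for a.e. $r$. Therefore
$$\|\Psi(Z+h)-\Psi Z\|^2\le\int_0^1\|J_rh\|^2dr=\int_0^1\langle J_rh,h\rangle\,dr=\langle\Psi(Z+h)-\Psi Z,h\rangle.$$
The measure $\gamma$ has full support. By continuity, this inequality holds for all $Z\in\mathcal Z$ and $h\in H$.

Take $Z\in\iota+H$, $Y\in\mathcal K$ and $h=Y-Z$. Since $\Psi Y=Y$, the inequality becomes $\langle Z-\Psi Z,Y-\Psi Z\rangle\le0$. This characterizes the metric projection, so $\Psi Z=\Pi Z$. By density, $\Psi=\Pi$ on $\mathcal Z$. The last assertion follows from Theorem 1.2. ∎

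## 4. Projected systems: measure representation

### 4.1. The transition density

*Proof of Theorem 1.4.* *The formula.* Use (2.4) with $\sigma=t$ and initial point $\mathsf E_nX$. These laws converge weakly to that of $\Pi(X+W_t)$.

By the cyclic argument in Proposition 2.3, $e_S^n$ is obtained by shifting each sampled bridge cyclically to start at its minimum. Vervaat's theorem [20] states that the same operation turns a Brownian bridge into a Brownian excursion. Thus, when the points of $S$ converge to distinct points $u_1,\dots,u_k$, the process $e_S^n$ converges in law, in the uniform norm, to independent excursions over the limiting blocks. Moreover $d\mathsf E_nX\to dX$ weakly, so the last factor of (2.4) converges.

The sum over $S$, with its weight $n^{-k}$, is a Riemann sum in $u_1,\dots,u_k$. The estimates in Lemma 2.4 control small masses and large $k$ uniformly in $n$. Hence the law of $\Pi(X+W_t)$ is carried by step functions $Y$. Its density with respect to $\prod_im_i^{-1/2}du_i\,dy_i$ is the integrand of (1.4), evaluated at $Y$, times $(2\pi t)^{-k/2}$.

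It remains to identify this reference measure. Mark one of the $k$ blocks, at the cost of a factor $1/k$. Let $u_1\in[0,1)$ be its left endpoint and write its value as $y_1=\tilde y_1+j$, with $\tilde y_1\in[0,1)$ and $j\in\mathbb Z$. Then $\theta=j-u_1$ ranges over $\mathbb R$ with Lebesgue measure and parametrizes the shifts of $Y$. The positions mod $1$ range over one of the $(k-1)!$ cyclic orders in $\mathbb T^k$. The reference measure is therefore $\mathcal Q(d\nu)\,d\theta$, which proves (1.4).

*The bounds.* Put $d=W_2(\mu,\nu)\le\frac12$ and $c(\theta)=\|X-Y_\theta\|^2$. The mean of $Y_\theta-Y$ is $\theta$. So $c(\theta)\ge\max\{d^2,(\theta-\theta_0)^2\}$ for some $\theta_0$, and
$$\int e^{-c(\theta)/2t}d\theta\le e^{-d^2/2t}\int e^{-((\theta-\theta_0)^2-1/4)_+/2t}d\theta\le Ce^{-d^2/2t}.$$
The expectation in (1.4) is at most $1$, so this is the upper bound.

For $0\le\theta\le1$ we have $0\le Y_\theta-Y\le1$, and hence $\|Y_\theta-Y\|^2\le\theta$. Within distance $t$ of a minimizer of $c$, it follows that $c(\theta)\le(d+\sqrt t)^2\le d^2+2\sqrt t$. Each excursion has length at most $1$ and $dX$ has mass $1$. By Jensen's inequality, the expectation in (1.4) is at least $e^{-C/\sqrt t}$. This proves the lower bound.

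Finally, $\int(2\pi t)^{-N/2}d\mathcal Q\le e^{Ct^{-1/3}}$ for $t\le1$, and $(2\pi t)^{-N/2}\ge1$ for small $t$. Integrating (1.5) over $A$ gives (1.6). ∎

### 4.2. Smoothing and equilibrium

*Proof of Theorem 1.5(i).* We use coupling by change of measure [1]. Choose quantile functions $X_0,\tilde X_0$ of $\mu,\nu$ attaining (1.1), and let $Z$ solve (1.3) from $X_0$. On $[0,t)$, solve in $H$ the equation
$$\dot D=-\lambda\big(D-\Pi Z+\Pi(Z-D)\big)-v,\qquad v_s=\frac{D_s}{t-s},\qquad D_0=X_0-\tilde X_0.$$
Since $\Pi$ is nonexpansive, $\|D_s\|\le\|D_0\|(t-s)/t$, and so $\|v_s\|\le\|D_0\|/t$.

The process $Z-D$ solves (1.3) from $\tilde X_0$ with noise $W+\int v\,ds$, and it equals $Z$ at time $t$. By Girsanov's theorem, this noise has entropy at most $\|D_0\|^2/2t$ relative to $W$. Hence the same bound holds for the law of $Z_t$ relative to the law at time $t$ of the solution from $\tilde X_0$. It passes to the images in $\mathscr P$, and Pinsker's inequality gives the Lipschitz bound.

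For optimality, start from $\delta_{a\sqrt t}$ with $a\in\{0,1\}$, and take $f$ with $f'(0)=1$. The drift in (1.2) is $O(t^{2/3})$ in $L^1$. So $(\mu_tf-f(0))/\sqrt t$ converges in law, as $t\downarrow0$, to a Gaussian with mean $a$ and variance $1$. The two laws thus stay a positive distance apart in total variation, while their starting points are at distance $\sqrt t$. ∎

*Proof of Theorem 1.5(ii).* Consider (1.3) with data $\mathsf E_nX_0$ and $\mathsf E_nW$. Its solution lives in $\mathcal Z_n$, and its projection converges to $X$ by (2.2). We prove the estimate for this finite system, with constants independent of $n$.

*Reduction.* The mean of $Z-\iota$ is a Brownian motion, independent of the centred process. It acts on $\mu$ by rotation, and modulo $1$ it converges exponentially fast to the uniform law in total variation. So it suffices to treat the centred process, which is driven by $\mathsf P\mathsf E_nW$. The centred part of $\mathcal K$ has diameter at most $1$.

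The centred process is a gradient diffusion with invariant density proportional to $e^{-\lambda\operatorname{dist}(z,\mathcal K_n)^2}$. Let $\mathcal Q^n_\lambda$ be the law of the associated measure after a uniform rotation. Proposition 2.3 with $\sigma=1/2\lambda$, together with (2.5), shows that $\mathcal Q^n_\lambda\to\mathcal Q_\lambda$ weakly.

*Comparison with a stationary solution.* Let $Z^*$ be a stationary centred solution indexed by $\mathbb R$, with the same noise. Variation of constants gives $Z^*=\Xi^*+U^*$. Here $U^*$ takes values in the centred part of $\mathcal K$, and
$$\Xi^*_r=\int_{-\infty}^re^{-\lambda(r-q)}\,\mathsf P\mathsf E_n\,dW_q=\Xi_r+e^{-\lambda r}\Xi_0^*,\qquad r\ge0.$$
The primitive of $\Xi_0^*$ is a multiple of an interpolated Brownian bridge. So $\mathbb E\|\Xi_0^*\|_*$ is bounded uniformly in $n$.

Let $\tilde Z$ be the solution started at time $s$ from $\Xi_s+U^*_s$. By (2.2),
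$$\mathbb E\|\Pi\tilde Z_{2s}-\Pi Z^*_{2s}\|\le Ce^{-\lambda s/2}. \tag{4.1}$$

*Reflection coupling.* We have $\|Z_s-\tilde Z_s\|=\|U_s-U_s^*\|\le1$. From time $s$, couple $Z$ and $\tilde Z$ by reflection [15, 8]. Until they meet, their distance $\rho$ satisfies
$$d\rho\le\lambda(1-\rho)\,dt+2\,d\beta,$$
with $\beta$ a real Brownian motion. Compare $\rho$ with a one-dimensional Ornstein–Uhlenbeck process. The two solutions meet by time $2s$ except with probability $Ce^{-cs}$, where $c$ and $C$ depend only on $\lambda$.

Since $\mathscr P$ is bounded, we may assume that $\|F\|_\infty\le\operatorname{Lip}(F)$. The coupling and (4.1) give the estimate at time $t=2s$ for the finite system and $\mathcal Q_\lambda^n$. Let $n\to\infty$. ∎

## 5. Interacting systems

*Proof of Theorem 1.6.* Equation (1.7) is (3.1) with the additional drift
$$B=b(X,\mu)+\lambda\,\mathsf P(X-\iota).$$
This is a bounded Borel function of $Z$ with values in $H$. Girsanov's theorem gives weak existence and uniqueness in law from every starting point in $\mathcal Z$, and also the Markov property of $Z$. Shift invariance shows that the law of $\mu$ depends only on $\mu_0$.

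Substitute this $B$ into (3.2), as in §3.1. We obtain (1.2) with the extra term
$$\int_0^t\langle f'(X_s),b(X_s,\mu_s)\rangle\,ds=\int_0^t\mu_s\big(f'\,b(\cdot,\mu_s)\big)\,ds.$$
The integrability of $N(\mu_s)$ follows as before.

Fix $s\le t$. By Girsanov's theorem and Pinsker's inequality, the laws of $Z_s$ with and without $b$ differ by at most $\|b\|_\infty\sqrt s/2$ on every Borel set. Now use the proof of Theorem 1.5(i). For optimally chosen quantile functions of $\mu$ and $\nu$, the two laws of $Z_s$ under (1.7) differ by at most
$$\frac{W_2(\mu,\nu)}{2\sqrt s}+\|b\|_\infty\sqrt s.$$
By the Markov property of $Z$, this bound persists at time $t$. Taking $s=\min\{t,\,W_2(\mu,\nu)/2\|b\|_\infty\}$ gives the stated estimate.

Finally, let $\lambda=0$. Each positive or negative moment of the Girsanov density on $[0,t]$ is at most $e^{Ct}$, with $C$ depending on the exponent and on $\|b\|_\infty$. By Hölder's inequality, for every $q>1$,
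$$e^{-C_qt}P_t^\mu(A)^q\le P_t^{b,\mu}(A)\le e^{C_qt}P_t^\mu(A)^{1/q}.$$
Letting $t\downarrow0$ and then $q\downarrow1$ transfers (1.6). ∎
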